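# Realizable couplings of trapped atoms to structured vector light fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Structured light changes which electronic and motional transitions of a trapped atom are driven. Existing frameworks compute the matrix elements of a given beam. We solve the inverse problem and determine all sets of carrier and sideband matrix elements that monochromatic light can produce. The solution covers every electric or magnetic multipole and every sideband order, with no paraxial or Lamb-Dicke approximation. A set is realizable if and only if it obeys three explicit sum rules. We construct the beam of least power that realizes it through any given aperture, and show that the ions of a crystal can be assigned their couplings independently. For a quadrupole transition, all 20 carrier and first-sideband elements are free, whereas only 39 of the 50 elements up to second order are. We then derive two limits valid for all beams. In an isotropic trap with small Lamb-Dicke parameter $\eta$, the least scalar light shift at fixed carrier Rabi frequency is $\eta^2/2$ of the best plane-wave value for quadrupole transitions and $2\eta^4/15$ for octupole transitions. The thermal spread of Rabi frequencies cannot be reduced, to leading order, below that of the best-oriented plane wave.

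## Introduction

A trapped atom is small compared with an optical wavelength, so the local structure of a laser field decides which transitions are excited. Vortex beams have been used to transfer orbital angular momentum to a bound electron [1], to excite motion transverse to the beam [2], and to reduce the light shift of an octupole clock transition fivefold [3]. Structured beams also drive entangling gates [4].

Verde, Poschinger, Schmidt-Kaler and Schmiegelow [5] gave a general method for evaluating such couplings. For a given vector field, it yields the electric dipole and quadrupole matrix elements and their first sidebands, to first order in the atomic displacement. Other calculations treat higher multipoles in twisted light [6] and the exchange of momentum with the center of mass [7,8]. Recently, Camas-Aquino and Jáuregui [9] obtained multipole transition rates for spherical vector waves clipped by a finite aperture.

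Less is known about which couplings can be produced at all. Yang and Cohen [10] studied the local geometry of fields and first gradients, and its use for selective multipole excitation. Forbes *et al.* [11] showed that transversality ties together the gradients entering a $\Delta m=0$ quadrupole transition and its sidebands. Residual light shifts [3,12] and thermal errors [13–15] have been evaluated for particular beams. To our knowledge, neither a complete list of constraints nor the optimum of these two errors over all beams has been given.

In this work we find necessary and sufficient conditions for a prescribed set of carrier and sideband strengths, on all Zeeman components, to be realizable. The model is an atom in a harmonic trap, driven on a one-photon transition of definite multipolarity by a classical monochromatic field. We use the optical rotating wave approximation and neglect micromotion and the Röntgen term. Within this model the results are exact unless an expansion is indicated.

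We first describe the fields and write their matrix elements as moments of the angular spectrum, using standard tools. We then derive the sum rules, prove that they are complete, and construct the beams. The next two sections give the limits on light shift and thermal dephasing. Finally, we apply the results to quadrupole and octupole transitions.

## Vector light fields of finite aperture

We write the positive-frequency part of a field of wavenumber $k$ in the angular spectrum representation [16],

$$
\vec E(\vec R)=\int d\kappa\;\vec A(\vec\kappa)\,e^{ik\vec\kappa\cdot\vec R},\qquad \vec\kappa\cdot\vec A=0 . \tag{1}
$$

Here $\vec\kappa$ is a unit vector and $d\kappa$ is the solid angle divided by $4\pi$. Equation (1) solves Maxwell's equations exactly. Light that arrives through an aperture has $\vec A=0$ outside a nonempty open set $\Sigma$ of directions, and its power is proportional to $\int d\kappa\,|\vec A|^2$. Plane waves are included as point masses.

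The transverse vector spherical harmonics form an orthonormal basis for $\vec A$ [17]:

$$
\vec X^{\rm E}_{JM}\propto\nabla_\kappa Y_{JM},\qquad 
\vec X^{\rm M}_{JM}=\vec\kappa\times\vec X^{\rm E}_{JM},\qquad J\ge1 . \tag{2}
$$

We abbreviate the type and the numbers $J,M$ by one index $\nu$. The Cartesian components of the magnetic harmonic have orbital angular momentum $L=J$. The electric harmonic contains $L=J-1$ and $L=J+1$, with weights $(J+1)/(2J+1)$ and $J/(2J+1)$. All components are polynomials in $\vec\kappa$.

## Spherical tensor form of the coupling to a trapped atom

Let $\mathcal T_K$ be the space of symmetric traceless tensors of rank $K\ge1$, and let $[\,\cdot\,]^{(K)}$ be the orthogonal projection onto it. This space carries spin-$K$ matrices $\vec S$. We denote their eigenvectors along the quantization axis by $|q\rangle$. An electric transition of rank $K$ is driven by

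$$
F(\vec R)=\frac{\mathcal N_K}{(ik)^{K-1}}\big[\nabla^{\otimes(K-1)}\otimes\vec E\,\big]^{(K)},\qquad 
\mathcal N_K^2=\frac{2\,(2K-1)!!}{(K+1)\,(K-1)!}. \tag{3}
$$

For a magnetic transition, $c\vec B$ replaces $\vec E$. The normalization gives $\|F\|=1$ for a plane wave of unit amplitude.

By the Wigner-Eckart theorem, the Rabi frequency of a component $\Delta m=q$ is $F_q=\langle q|F\rangle$ times a Clebsch-Gordan coefficient and an atomic constant. Neither factor depends on the beam, so we work with $F$.

Inserting equation (1) gives

$$
F(\vec R)=\int d\kappa\;U(\vec\kappa)\vec A\;e^{ik\vec\kappa\cdot\vec R},\qquad 
U\vec A=\mathcal N_K\big[\vec\kappa^{\otimes(K-1)}\otimes\vec A\,\big]^{(K)}, \tag{4}
$$

with $\vec\kappa\times\vec A$ inside the bracket in the magnetic case. The map $U$ commutes with rotations. It therefore sends the two circular polarizations to unit eigenvectors of the helicity $h=\vec\kappa\cdot\vec S$, with eigenvalues $\pm1$. Thus $U(\vec\kappa)$ maps the transverse plane unitarily onto the eigenspace $h^2=1$.

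We take the trap axes $j=x,y,z$ as coordinate axes. The quantization axis may point in any direction. The position operators are $k\hat R_j=\eta_j(\hat a_j+\hat a_j^\dagger)$, where $\eta_j=k\sqrt{\hbar/2m\omega_j}$ need not be small. For triples of non-negative integers we write $|\mathbf n|=\sum_jn_j$, $\mathbf n!=\prod_jn_j!$ and $\kappa^{\mathbf n}=\prod_j\kappa_j^{n_j}$. The unit triples are $\mathbf e_j$.

Normal ordering of the exponential [13] gives

$$
e^{ik\vec\kappa\cdot\hat{\vec R}}=g(\vec\kappa)\prod_je^{i\eta_j\kappa_j\hat a_j^\dagger}e^{i\eta_j\kappa_j\hat a_j},\qquad g=e^{-\frac12\sum_j\eta_j^2\kappa_j^2}.
$$

We define the tensor-valued moments

$$
u_{\mathbf n}=\int d\kappa\;\kappa^{\mathbf n}\,\Phi(\vec\kappa),\qquad \Phi=g\,U\vec A . \tag{5}
$$

Every motional matrix element is then a finite sum,

$$
\langle\mathbf n'|F(\hat{\vec R})|\mathbf n\rangle=\sum_{\mathbf r\le\mathbf n,\mathbf n'}
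\frac{\sqrt{\mathbf n!\,\mathbf n'!}\;(i\eta)^{\mathbf n+\mathbf n'-2\mathbf r}}{\mathbf r!\,(\mathbf n-\mathbf r)!\,(\mathbf n'-\mathbf r)!}\;u_{\mathbf n+\mathbf n'-2\mathbf r}. \tag{6}
$$

In particular, the transition strengths from the motional ground state are

$$
\mu_{\mathbf n}=\langle\mathbf n|F(\hat{\vec R})|\mathbf 0\rangle=\frac{(i\eta)^{\mathbf n}}{\sqrt{\mathbf n!}}\,u_{\mathbf n}. \tag{7}
$$

The first-order treatment of Ref. [5] corresponds to setting $g=1$ and keeping the moments with $|\mathbf n|\le1$.

We call the set of all $\mu_{\mathbf n}$ with $|\mathbf n|\le N$ the *coupling table of order $N$*. It has $(2K+1)\binom{N+3}{3}$ complex entries. By equation (6), it fixes every matrix element with $|\mathbf n|+|\mathbf n'|\le N$.

## Sum rules and realizable transition strengths

Three relations follow from equation (5). Since $\vec\kappa^{\,2}=1$ and $h^2\Phi=\Phi$, for all $|\mathbf n|\le N-2$ we have

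$$
\sum_j u_{\mathbf n+2\mathbf e_j}=u_{\mathbf n}, \tag{8}
$$

$$
\sum_{i,j}S_iS_j\,u_{\mathbf n+\mathbf e_i+\mathbf e_j}=u_{\mathbf n}. \tag{9}
$$

The tensor $[\vec\kappa^{\otimes K}]^{(K)}$ has helicity zero and is orthogonal to $\Phi$. For $N\ge K$ this gives the single equation

$$
\sum_{i_1,\dots,i_K}\big(u_{\mathbf e_{i_1}+\dots+\mathbf e_{i_K}}\big)_{i_1\dots i_K}=0 . \tag{10}
$$

Through equation (7), these are linear relations between complex Rabi frequencies. Our main result is that there are no others.

*For any multipole, order $N$, trap and aperture, a coupling table is produced by a beam of finite power if and only if it satisfies equations (8)–(10).*

To prove sufficiency, we first represent a given table by a function on the sphere. The table defines a linear map $\kappa^{\mathbf n}\mapsto u_{\mathbf n}$ on polynomials of degree at most $N$. If such a polynomial vanishes on the sphere, it is $\vec\kappa^{\,2}-1$ times a polynomial of degree at most $N-2$. By equation (8), it is then mapped to zero.

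The map therefore acts on the restrictions to the sphere, which are the spherical harmonics with $L\le N$. Hence there is a unique $\mathcal T_K$-valued function $\Psi$, containing only $L\le N$, with $u_{\mathbf n}=\int d\kappa\,\kappa^{\mathbf n}\Psi$. A beam realizes the table exactly when $\Phi$ and $\Psi$ have the same components with $L\le N$.

We couple $\vec L$ and $\vec S$ to total angular momentum $J,M$, as in the helicity formalism of Jacob and Wick [18]. Each sector $(J,M)$ has one basis function $|L\rangle$ for each $L=|J-K|,\dots,J+K$. The remaining sum rules now have a simple meaning:

- Equation (9) says that $(h^2-1)\Psi$ has no component with $L\le N-2$.
- Equation (10) says that $\Psi$ has no component with $J=0$, because that sector is spanned by $[\vec\kappa^{\otimes K}]^{(K)}$. For $N<K$ this holds automatically.

The helicity is a rotational scalar and is linear in $\vec\kappa$. It preserves each sector and changes $L$ by one. With a suitable choice of phases,

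$$
h|L\rangle=b_{L+1}|L+1\rangle+b_L|L-1\rangle,\qquad b_L\ge0,\quad b_{|J-K|}=0 .
$$

To find $b_L$, we use $[\vec L^2,h]=2h-2(\vec S-\vec\kappa h)\cdot\nabla_\kappa$ and $[h,\vec S]=-i\vec\kappa\times\vec S$. Together they give

$$
[h,[\vec L^2,h]]=2(\vec L\cdot\vec S+\vec S^2-h^2).
$$

The diagonal elements of this identity are

$$
(4L+6)\,b_{L+1}^2-(4L-2)\,b_L^2=J(J+1)+K(K+1)-L(L+1),
$$

with the solution

$$
b_L^2=\frac{\big[L^2-(J-K)^2\big]\big[(J+K+1)^2-L^2\big]}{4(4L^2-1)} . \tag{11}
$$

In particular, $b_L>0$ for $|J-K|<L\le J+K$.

For a function with components $\psi_L$ in one sector, the equation $(h^2-1)\psi=0$ reads

$$
b_{L+1}b_{L+2}\,\psi_{L+2}+(b_L^2+b_{L+1}^2-1)\,\psi_L+b_{L-1}b_L\,\psi_{L-2}=0 , \tag{12}
$$

where components outside the sector are zero. This recurrence splits into two chains, starting at $L=|J-K|$ and at $L=|J-K|+1$. By equation (11), the first entry of a chain determines all later entries.

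For every $J\ge1$ we know two nonzero solutions, $U\vec X^{\rm E}_{JM}$ and $U\vec X^{\rm M}_{JM}$. The harmonic of the same type as the transition gives a function of parity $(-1)^{J+K}$ under $\vec\kappa\to-\vec\kappa$, so it occupies the first chain. The other harmonic has the opposite parity and occupies the second. Both solutions have a nonzero first entry, since otherwise they would vanish entirely.

Consider now a chain that starts at some $L\le N$. Subtract from $\Psi$ the multiple $c_\nu U\vec X_\nu$ that matches its first entry. The difference has first entry zero and obeys equation (12) for $L\le N-2$. It therefore vanishes on this chain for all $L\le N$. Chains that start above $N$ do not affect the table.

Tables obeying the sum rules are thus in one-to-one correspondence with the values of the coefficients

$$
c_\nu=\int d\kappa\;g\,\vec X_\nu^*\cdot\vec A,\qquad \nu\in\mathcal S_N . \tag{13}
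$$

The set $\mathcal S_N$ contains the harmonics of the same type as the transition with $|J-K|\le N$, and those of the other type with $|J-K|\le N-1$.

It remains to produce these coefficients through the aperture. The functions $g\vec X_\nu$ are real analytic and linearly independent on the sphere, so they are independent on the open set $\Sigma$. Their Gram matrix $G$ is therefore invertible, and we can set

$$
\vec A=g\sum_{\nu\in\mathcal S_N}(G^{-1}c)_\nu\,\vec X_\nu\quad\text{on }\Sigma,\qquad 
G_{\nu\nu'}=\int_\Sigma d\kappa\;g^2\,\vec X_\nu^*\cdot\vec X_{\nu'} . \tag{14}
$$

This beam satisfies equation (13), which completes the proof. Any other solution differs from it by an orthogonal function, so it is also the unique beam of least power. That power is proportional to $c^\dagger G^{-1}c$.

Counting the elements of $\mathcal S_N$ gives the number of independent complex couplings:

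$$
D=\begin{cases}2K+1,&N=0,\\[2pt] 4N(2K+1),&1\le N<K,\\[2pt] 2(K+N)(K+N+1)-1,&N\ge K.\end{cases} \tag{15}
$$

| Transition | $N=0$ | $N=1$ | $N=2$ | $N=3$ |
|---|---|---|---|---|
| Dipole | 3 of 3 | 11 of 12 | 23 of 30 | 39 of 60 |
| Quadrupole | 5 of 5 | 20 of 20 | 39 of 50 | 59 of 100 |
| Octupole | 7 of 7 | 28 of 28 | 56 of 70 | 83 of 140 |

*Table 1. Independent couplings among the entries of the table of order $N$.*

The same linear independence shows that the coefficient vectors of plane waves from $\Sigma$ span $\mathbb C^D$. Hence $D$ suitably chosen fixed plane waves, with adjustable complex amplitudes, generate every realizable table. Fewer than $D$ fixed beams cannot.

The construction extends to an ion crystal. Let ion $p$ have equilibrium position $\vec R_p$ and displacement $\sum_l\vec d_{pl}(\hat a_l+\hat a_l^\dagger)$, summed over normal modes. Normal ordering expresses its matrix elements through the moments (5), with $g$ replaced by

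$$
g_p=\exp\Big[ik\vec\kappa\cdot\vec R_p-\tfrac12k^2\sum_l(\vec\kappa\cdot\vec d_{pl})^2\Big].
$$

The Gram construction applies to all ions at once if the functions $g_p^*\vec X_\nu$ are independent on $\Sigma$.

Suppose that $\sum_pg_p^*\vec P_p=0$ on $\Sigma$, with polynomials $\vec P_p$. By analyticity this holds on the whole sphere. Restrict it to a great circle on whose plane the $\vec R_p$ have distinct projections, and put $z=e^{i\varphi}$. Then $g_p^*=e^{\chi_p(z)}$, where the $\chi_p$ are Laurent polynomials with nonconstant differences.

Such exponentials are independent over the rational functions. Otherwise, take a shortest relation, divide it by one of its terms, and differentiate. The result is a shorter relation, so all its terms vanish, and the ratios of the original terms are constant. This is impossible, since each ratio has an essential singularity at $0$ or $\infty$. Hence all $\vec P_p$ vanish on the circle. These circles cover a dense set, so the $\vec P_p$ vanish on the sphere.

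Each ion can therefore be given its own set of moments, subject only to equations (8)–(10). In particular, all couplings of spectator ions can be nulled up to any finite order.

## Residual light shift in tailored light fields

The scalar light shift from far-detuned dipole transitions is proportional to the intensity averaged over the wave packet. For the motional ground state, inserting a complete set of number states gives

$$
I=\langle\mathbf 0|\,|\vec E(\hat{\vec R})|^2|\mathbf 0\rangle=\sum_{\mathbf n}\frac{\eta^{2\mathbf n}}{\mathbf n!}\Big|\int d\kappa\;\kappa^{\mathbf n}g\vec A\,\Big|^2 . \tag{16}
$$

This is positive even at a node of the field. We minimize it over all beams with a given table.

For an isotropic trap, $\eta_j=\eta$, equation (16) is a quadratic form in $g\vec A$ with kernel

$$
e^{\eta^2\vec\kappa\cdot\vec\kappa'}=\sum_L(2L+1)\,i_L(\eta^2)\,P_L(\vec\kappa\cdot\vec\kappa').
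$$

Here $i_L(x)=x^L[1+O(x^2)]/(2L+1)!!$ is the modified spherical Bessel function. The kernel multiplies each orbital component $L$ by $i_L(\eta^2)$. Rotation and inversion symmetry make the form diagonal in the basis (2):

$$
I=\sum_\nu w_\nu(\eta^2)\,|c_\nu|^2,\qquad 
w^{\rm E}_J=\frac{(J+1)\,i_{J-1}+J\,i_{J+1}}{2J+1},\qquad w^{\rm M}_J=i_J . \tag{17}
$$

The sum runs over all $\nu$, with $c_\nu$ defined as in equation (13). The table fixes the coefficients in $\mathcal S_N$, and the minimum is reached when the others vanish.

For a general trap, equation (16) increases with each $\eta_j$ at fixed $g\vec A$. Therefore

$$
W(\eta_{\min})\le\inf I\le W(\eta_{\max}),\qquad W(\eta)=\sum_{\nu\in\mathcal S_N}w_\nu(\eta^2)\,|c_\nu|^2 , \tag{18}
$$

which determines the infimum exactly in an isotropic trap.

Equation (18) holds for every aperture. To see this, use the inner product with weights $w_\nu(\eta_{\max}^2)$. Suppose that a sequence $y_\nu$ of finite norm is orthogonal to the coefficients of all beams from $\Sigma$. Then $\sum_\nu w_\nu y_\nu\vec X_\nu$ vanishes on $\Sigma$. Its coefficients are $O(\sqrt{w_\nu})$ and fall faster than any exponential in $J$. The sum is thus real analytic, which forces $y=0$.

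Beams from $\Sigma$ therefore approximate the optimal sequence in this norm. Equation (14) removes the remaining error in the $D$ prescribed coefficients, with a correction that tends to zero.

For a single transition, we define $\Lambda=\inf I/|\mu_{\mathbf n,q}|^2$. A plane wave has $I/|\mu_{\mathbf n,q}|^2\ge1$. Write $u_{\mathbf n,q}=\sum_\nu\gamma_\nu c_\nu$, where $\gamma_\nu=\int d\kappa\,\kappa^{\mathbf n}(U\vec X_\nu)_q$. In an isotropic trap, the Cauchy-Schwarz inequality gives the finite sum

$$
\Lambda^{-1}=\frac{\eta^{2\mathbf n}}{\mathbf n!}\sum_{\nu\in\mathcal S_{|\mathbf n|}}\frac{|\gamma_\nu|^2}{w_\nu(\eta^2)}, \tag{19}
$$

with the optimum at $c_\nu\propto\gamma_\nu^*/w_\nu$.

For the carrier, only $J=K$ contributes. The projector $UU^\dagger$ has trace 2, and its average over directions is a multiple of the identity. Hence $\sum_\nu|\gamma_\nu|^2=2/(2K+1)$. For every Zeeman component we obtain

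$$
\Lambda_{{\rm E}K}=\tfrac12\big[(K+1)\,i_{K-1}(\eta^2)+K\,i_{K+1}(\eta^2)\big],\qquad 
\Lambda_{{\rm M}K}=\tfrac{2K+1}{2}\,i_K(\eta^2). \tag{20}
$$

In an anisotropic trap, the limit lies between the values at $\eta_{\min}$ and $\eta_{\max}$. A thermal state also has a Gaussian position distribution. Equation (20) therefore applies to the thermal means of intensity and carrier Rabi frequency, with $\eta_j^2$ replaced by $(2\bar n_j+1)\eta_j^2$.

Every sideband of an electric transition has the same scaling as the carrier, $\Lambda\propto\eta^{2K-2}$ as $\eta\to0$. For $|\mathbf n|=N$, the smallest weights in equation (19) are of order $\eta^{2(K+N-1)}$, and they include $w^{\rm E}_{K+N}$. It remains to check that one of the corresponding $\gamma_\nu$ is nonzero.

The $J=K+N$ part of $\kappa^{\mathbf n}|q\rangle$ is represented by the harmonic part of the product of $r^{\mathbf n}$ and the solid harmonic $r^KY_{Kq}$. It is nonzero, because the irreducible polynomial $x^2+y^2+z^2$ divides neither factor. It has $L=N$, so it overlaps the nonzero first entry of some $U\vec X^{\rm E}_{K+N,M}$. By comparison, the ratio for a plane wave grows at least as $\eta^{-2N}$.

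## Thermal dephasing of carrier and sideband transitions

Thermal motion makes the Rabi frequency depend on the phonon numbers. For one mode, this dependence can be suppressed by working at an inflection point of the beam profile [14]. We now bound what any beam can achieve when all three modes are thermal.

Fix a component $q$ and a sideband $\mathbf s$ with $s_j\ge0$. The carrier is $\mathbf s=\mathbf 0$. With the normalized Laguerre polynomials $\ell_n^{s}(x)=L_n^{s}(x)/L_n^{s}(0)$, equation (6) becomes

$$
\langle\mathbf n+\mathbf s|F_q|\mathbf n\rangle=\frac{(i\eta)^{\mathbf s}}{\sqrt{\mathbf s!}}\binom{\mathbf n+\mathbf s}{\mathbf n}^{1/2}f(\mathbf n),\qquad 
f(\mathbf n)=\int d\kappa\;\kappa^{\mathbf s}\,\Phi_q\prod_j\ell^{s_j}_{n_j}(\eta_j^2\kappa_j^2). \tag{21}
$$

The ideal Lamb-Dicke coupling has constant $f$. We measure the departure from it by

$$
V=\frac{\langle|f|^2\rangle}{|\langle f\rangle|^2}-1 ,
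$$

assuming $\langle f\rangle\neq0$. The averages use normalized weights proportional to $\prod_j\binom{n_j+s_j}{n_j}[\bar n_j/(\bar n_j+1)]^{n_j}$, with $\bar n_j>0$. For the carrier, $V$ is the relative thermal variance of the Rabi frequency. For a sideband, it is the relative thermal mean-square deviation from the best-fitting ideal coupling.

For one mode, the Hille-Hardy formula [19] states

$$
\langle\ell_n^s(x)\,\ell_n^s(y)\rangle=e^{-\bar n(x+y)}\sum_{r\ge0}\frac{[\bar n(\bar n+1)xy]^r}{r!\,(s+1)_r},
$$

where $(\beta)_r$ is the rising factorial. We set $\beta_j=s_j+1$ and $\tau_j=\eta_j^2\sqrt{\bar n_j(\bar n_j+1)}$, and introduce the complex measure

$$
d\rho=\langle f\rangle^{-1}\,\kappa^{\mathbf s}\,\Phi_q\,e^{-\sum_j\bar n_j\eta_j^2\kappa_j^2}\,d\kappa .
$$

The case $y=0$ of the formula shows that $\int d\rho=1$. The general case gives

$$
1+V=\sum_{\boldsymbol\alpha}\frac{\tau^{2\boldsymbol\alpha}}{\boldsymbol\alpha!\,(\beta)_{\boldsymbol\alpha}}\,|t_{\boldsymbol\alpha}|^2,\qquad t_{\boldsymbol\alpha}=\int\kappa^{2\boldsymbol\alpha}\,d\rho . \tag{22}
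$$

For a plane-wave carrier, this reduces to the known Debye-Waller fluctuation [13].

Since $(\vec\kappa^{\,2})^r=1$, the moments obey $\sum_{|\boldsymbol\alpha|=r}(r!/\boldsymbol\alpha!)\,t_{\boldsymbol\alpha}=1$ for every $r$. Applying the Cauchy-Schwarz inequality at each $r$ gives, for all beams,

$$
V\ \ge\ \sum_{r\ge1}\Big[(r!)^2\sum_{|\boldsymbol\alpha|=r}\frac{(\beta)_{\boldsymbol\alpha}}{\boldsymbol\alpha!\,\tau^{2\boldsymbol\alpha}}\Big]^{-1}\ \ge\ v,\qquad 
v=\Big[\sum_j\frac{s_j+1}{\eta_j^4\,\bar n_j(\bar n_j+1)}\Big]^{-1}. \tag{23}
$$

Now take a plane wave with $\kappa_j^2=v\beta_j/\tau_j^2$. Using $(\beta)_r\ge\beta^r$ in equation (22), we find

$$
1+V\le\exp\Big(\sum_j\tau_j^2\kappa_j^4/\beta_j\Big)=e^v .
$$

If this direction does not couple to the component $q$, arbitrarily close directions do, because $U^\dagger|q\rangle$ is a nonzero polynomial on the sphere. With all directions of incidence available,

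$$
v\le\inf V\le e^v-1 . \tag{24}
$$

Beam shaping thus improves on the best-oriented plane wave by at most the factor $(e^v-1)/v=1+O(v)$.

When all $\tau_j$ equal $\tau$, the infimum can be found exactly. Consider $d\rho\propto\prod_j|\kappa_j|^{2\beta_j-1}d\kappa$, which makes the $\kappa_j^2$ Dirichlet distributed. Its moments are $t_{\boldsymbol\alpha}=(\beta)_{\boldsymbol\alpha}/(|\mathbf s|+3)_{|\boldsymbol\alpha|}$, and they saturate the Cauchy-Schwarz inequality at every $r$.

Beams can produce this density outside arbitrarily small neighborhoods of the zeros of $U^\dagger|q\rangle$. Equation (22) is continuous in $\rho$ in total variation, so

$$
\inf V=\sum_{r\ge1}\frac{\tau^{2r}}{r!\,(|\mathbf s|+3)_r}. \tag{25}
$$

## Electric quadrupole and octupole transitions

We first consider the quadrupole transition of $^{40}$Ca$^+$ at 729 nm studied in Ref. [5]. For $K=2$ and $N=1$, none of the sum rules applies. Any one of the 5 carrier and 15 first-sideband couplings can be driven while the other 19 vanish exactly. This holds for every direction of the magnetic field and every aperture.

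Constraints begin at second order. Equation (8) gives

$$
\sqrt2\sum_j\frac{\mu_{2\mathbf e_j}}{\eta_j^2}=-\mu_{\mathbf 0},
$$

so a carrier is always accompanied by a second sideband of the same Zeeman component.

Isolating a first sideband generally prevents the ion from sitting in the dark. For $K=2$ we have $(U\vec A)_{ij}=(\kappa_iA_j+\kappa_jA_i)/\sqrt2$, and therefore

$$
\langle\mathbf 0|E_i|\mathbf 0\rangle=\sqrt2\sum_j(u_{\mathbf e_j})_{ij}. \tag{26}
$$

Suppose that the only first sideband present is that of mode $j$ and component $q$. The mean field then vanishes exactly when the tensor $|q\rangle$ annihilates the real unit vector along $j$. Inspection of the five tensors shows that this occurs only for $q=\pm2$, with the mode along the quantization axis.

If the other couplings are left free, the light shift can be very small. For the carrier, equation (20) gives $\Lambda\simeq\eta^2/2$. For a first sideband, we solve the recurrence (12). The squared $L=1$ entries of $U\vec X^{\rm E}_{1M}$, $U\vec X^{\rm M}_{2M}$ and $U\vec X^{\rm E}_{3M}$ are $3/5$, $1/5$ and $16/35$. Equation (19) becomes

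$$
\Lambda^{-1}=\eta^2\Big[\frac{p_1}{5\,w_1^{\rm E}}+\frac{p_2}{15\,w_2^{\rm M}}+\frac{16\,p_3}{105\,w_3^{\rm E}}\Big]\simeq\frac{p_2+4p_3}{\eta^2}, \tag{27}
$$

where $p_J$ is the weight of total angular momentum $J$ in the normalized function $\sqrt3\,\kappa_j|q\rangle$.

For $\Delta m=1$ and a mode perpendicular to the magnetic field, $p_2=5/12$ and $p_3=13/30$, so $\Lambda\simeq20\eta^2/43$. Reference [5] treats this sideband at the center of Hermite-Gaussian and Laguerre-Gaussian beams. In the paraxial limit, the first-order modes have local profiles $x\,e^{ikz}$ and $(x+iy)e^{ikz}$, which give $I/|\mu|^2\simeq1$ and $2$. At $\eta=0.1$, the optimal field lowers the scalar light shift by factors of about 200 and 400 at equal sideband Rabi frequency.

For an octupole transition, such as the clock line of $^{171}$Yb$^+$, equation (20) gives $\Lambda\simeq2\eta^4/15$. As a check, take a circularly polarized vortex with local profile $(x+iy)^2$, driving $\Delta m=3$. It has $I\simeq8\eta^4/k^4$ and $|F_3|^2\simeq60/k^4$, and so meets the limit at leading order. Equation (20) shows that no beam does better. It also shows that the same value can be reached on the $\Delta m=0$ component used in clocks.

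The helicity sum rule yields a further selection rule for octupoles. For $K=3$ and $q=\pm2$, one has $\tfrac12\langle q|S_iS_j+S_jS_i|q\rangle=4\delta_{ij}$. If the second-order sidebands of all other components vanished, equations (8) and (9) would give $4u_{\mathbf 0,q}=u_{\mathbf 0,q}$. A $\Delta m=\pm2$ octupole carrier is therefore always accompanied by a second-order sideband on another Zeeman component.

## Discussion and outlook

Equations (8)–(10) decide whether a desired set of electronic and motional couplings is compatible with Maxwell's equations. When it is, equation (14) gives the beam of least power. Any beam-design problem that involves couplings up to a fixed order is thereby reduced to $D$ complex parameters per ion. The same description gives the smallest light shift that structured light can reach, and shows that it offers almost no gain against thermal dephasing when the beam direction can be chosen freely.

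Realizability does not imply a modest power. The matrix $G$ becomes ill-conditioned for small apertures, high orders or closely spaced ions. Approaching the light-shift infimum through a restricted aperture may require unbounded power. For anisotropic traps we have bracketed that infimum but have not found it in closed form. Once the scalar dipole shift is strongly suppressed, vector, tensor and higher-multipole shifts need separate evaluation.

The dephasing bound concerns the couplings of a single monochromatic drive, and it does not restrict compensation by composite pulses. It also does not apply to Raman transitions, whose effective wavevectors fill a ball instead of a sphere. Classifying the couplings available to such two-photon processes is a natural next problem.
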